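\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}

\begin{document}

\title[Aut-invariant word norm via free product quotients]{Aut-invariant word norm on graph products of abelian groups via free product quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graph products, free products, quasimorphisms, Aut-invariant norm}

\begin{abstract}
We give a short elementary proof of Marcinkowski's classification of the graph products of finitely generated abelian groups with bounded $\Aut$-invariant word norm, including the existence of undistorted elements in all other cases. The proof uses one quotient map and one counting quasimorphism. It needs no description of the automorphism group.
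\end{abstract}

\maketitle

Let $W$ be a graph product of finitely generated abelian groups, for example a right angled Artin or Coxeter group. Closing a finite generating set of $W$ under all automorphisms gives a new generating set, whose word norm is called the $\Aut$-invariant word norm. On a free group it counts how many primitive elements are needed to write a given element, and Bardakov, Shpilrain and Tolstykh showed that it is unbounded \cite{bst}. On $\Z^2$ and on the infinite dihedral group $D_\infty=C_2\ast C_2$ it is bounded. Here $C_2$ is the cyclic group of order two.

Marcinkowski \cite{mar} determined all $W$ for which this norm is bounded. The aim of this note is a simpler proof of his result, which is stated in full as Theorem~\ref{t:main2}. For the two classical families it reads as follows.

\begin{introtheorem}[Marcinkowski]\label{t:main}
A non-trivial right angled Artin group has bounded $\Aut$-invariant word norm exactly when it is $\Z^n$ with $n\geqslant 2$. A right angled Coxeter group has bounded $\Aut$-invariant word norm exactly when it is of the form $D_\infty^m\times C_2^k$.
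\end{introtheorem}

We know of two earlier proofs. The original one starts from the Corredor--Gutierrez generating set of $\Aut(W)$ \cite{cg}, orders the vertices by means of transvections, and runs an induction on the resulting equivalence classes. It imports three constructions of quasimorphisms, for free groups, free products and hyperbolic groups. Karlhofer \cite{kar} developed this approach further. The second proof is due to Fournier-Facio and Wade \cite{fw}, who show more: if $W$ is not virtually abelian, it has many $\Aut$-invariant homogeneous quasimorphisms. They rely on Genevois's work on acylindrical hyperbolicity of automorphism groups \cite{gen} and on the Bestvina--Fujiwara construction \cite{bf}.

The proof below uses only reduced words in free products and the action on the Bass--Serre tree. It goes as follows. Take a maximal set of vertices spanning a disconnected subgraph. Kill the remaining vertices and abelianise each component. This maps $W$ onto a free product $Q$ of abelian groups, and maximality forces every automorphic image of a vertex group into a proper free factor of $Q$ (Proposition~\ref{p:quotient}). Unless $Q=D_\infty$, a single counting quasimorphism is unbounded on $Q$ and bounded on all its proper free factors (Lemma~\ref{l:counting}). If no suitable $Q$ exists, the graph shows at once that $W$ is a product of dihedral and abelian groups. Free groups need no separate treatment.

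The new step is Proposition~\ref{p:quotient}, and the other ideas have precedents. Pulling quasimorphisms back from quotients is the strategy of \cite{mar}. Maximal disconnected subgraphs index the components of the resonance variety of a right angled Artin group \cite[Theorem 5.5]{ps}, and Lemma~\ref{l:factor} is an elementary instance of the factor sets used in Makanin--Razborov diagrams \cite{bfe}. Section~\ref{s:separable} adapts to free products the combination of Whitehead's lemma \cite{wh} with subword counting \cite{brooks} that was used for free groups in \cite{bst,bm,cdgpw}. Guirardel and Horbez proved a sharp relative Whitehead lemma for free products \cite[Proposition 5.1]{gh}. We need only a crude version, and we prove it by a colouring argument in the spirit of the decomposition spaces of Otal and Cashen--Macura \cite{cm}.

\section{Aut-invariant word norm and quasimorphisms}

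Let $G$ be a group with a finite symmetric generating set $S$, and put
$$
\bar S=\{\psi(s)\mid \psi\in\Aut(G),\ s\in S\}.
$$
The \textbf{$\Aut$-invariant word norm} $|x|_{\Aut}$ of $x\in G$ is the least number of elements of $\bar S$ whose product is $x$. An element $x$ is \textbf{$\Aut$-undistorted} if there is $c>0$ with $|x^n|_{\Aut}\geqslant cn$ for all $n\geqslant 1$. Replacing $S$ by another finite set whose $\Aut(G)$-orbit generates $G$ changes the norm by at most a bounded factor. So neither boundedness nor undistortion depends on $S$.

A \textbf{quasimorphism} is a function $q\colon G\to\R$ for which there is $D>0$ such that $|q(xy)-q(x)-q(y)|\leqslant D$ for all $x,y\in G$. We use the following standard estimate (compare \cite{bm}).

\begin{lemma}\label{l:estimate}
Let $q$ be a quasimorphism on $G$ which is bounded on $\bar S$. If $q(x^n)\geqslant n$ for all $n\geqslant1$, then $x$ is $\Aut$-undistorted.
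\end{lemma}

\begin{proof}
Suppose $|q|\leqslant M$ on $\bar S$. On a product of $k\geqslant 1$ elements of $\bar S$ the value of $q$ is at most $k(M+D)$. Since $x$ has infinite order, this gives $n\leqslant (M+D)|x^n|_{\Aut}$.
\end{proof}

\section{Graph products of abelian groups}\label{s:graph}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $\{G_v\}_{v\in V}$ be finitely generated abelian groups. The \textbf{graph product} $W$ is obtained from the free product of the $G_v$ by making $G_v$ and $G_{v'}$ commute whenever $v$ and $v'$ are adjacent. Deleting a vertex with trivial group does not change $W$, so we assume that every $G_v$ is non-trivial.

Let $X\subseteq V$, and let $X_1,\ldots,X_k$ be the vertex sets of the components of the full subgraph spanned by $X$. We call $X$ \textbf{disconnected} if $k\geqslant2$. Define
$$
Q_X=A_1\ast\cdots\ast A_k,\qquad\text{where } A_i=\prod_{v\in X_i}G_v .
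$$
The group $Q_X$ is non-abelian if and only if $X$ is disconnected. There is an epimorphism
$$
p_X\colon W\to Q_X
$$
which is the identity on $G_v$ for $v\in X$ and is trivial on $G_v$ for $v\notin X$.

\begin{lemma}\label{l:factor}
Let $Q$ be a free product of abelian groups. Every homomorphism $f\colon W\to Q$ can be written as $f=\alpha p_Y$ for some $Y\subseteq V$ and some homomorphism $\alpha\colon Q_Y\to Q$.
\end{lemma}

\begin{proof}
We first recall why a non-trivial $g\in Q$ has abelian centraliser. The group $Q$ acts on a Bass--Serre tree with trivial edge stabilisers and abelian vertex stabilisers \cite{serre}. If $g$ fixes a vertex, this vertex is unique, so the centraliser of $g$ fixes it too. Otherwise the centraliser acts faithfully by translations on the axis of $g$. In both cases it is abelian. Hence commuting is an equivalence relation on $Q-\{e\}$.

Put $Y=\{v\in V\mid f(G_v)\neq\{e\}\}$. For $v\in Y$ the non-trivial elements of $f(G_v)$ lie in one equivalence class, and adjacent vertices of $Y$ give the same class. So the groups $f(G_v)$ coming from one component of $Y$ commute with each other. Therefore the restrictions $f|_{G_v}$, $v\in Y$, define a homomorphism on each factor of $Q_Y$, and thus a homomorphism $\alpha\colon Q_Y\to Q$. The maps $f$ and $\alpha p_Y$ agree on every vertex group.
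\end{proof}

An element $g$ of a group $G$ is \textbf{separable} if there is a decomposition $G=H\ast K$ with $g\in H$ and $K\neq\{e\}$. Separability is preserved by isomorphisms, in particular by conjugation, and by taking inverses.

\begin{proposition}\label{p:quotient}
Let $X$ be maximal under inclusion among the disconnected subsets of $V$. For every $\psi\in\Aut(W)$ and every $v\in V$, all elements of $p_X\psi(G_v)$ are separable in $Q_X$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l:factor} twice, first to $p_X\psi$ and then to $p_Y\psi^{-1}$:
$$
p_X\psi=\alpha p_Y,\qquad p_Y\psi^{-1}=\beta p_{Y'}.
$$
The maps $\alpha\colon Q_Y\to Q_X$ and $\beta\colon Q_{Y'}\to Q_Y$ are onto, and
$$
p_X=\alpha\beta p_{Y'}.
$$
Since $p_X$ kills no vertex group of $X$, we have $X\subseteq Y'$. Since $Q_{Y'}$ maps onto the non-abelian group $Q_X$, the set $Y'$ is disconnected. By maximality $Y'=X$, and so $\alpha\beta$ is the identity of $Q_X$. Thus the surjection $\beta$ is injective, and $\alpha=\beta^{-1}$ is an isomorphism.

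In particular $Q_Y$ is non-abelian, so it has at least two factors. The group $p_Y(G_v)$ lies in one of them and hence consists of separable elements. The same is then true of $\alpha p_Y(G_v)=p_X\psi(G_v)$.
\end{proof}

\section{Separable elements in free products}\label{s:separable}

In this section $G=A\ast B$, where $A$ and $B$ are non-trivial groups with finite symmetric generating sets $S_A$ and $S_B$. A \textbf{letter} is a non-trivial element of $A$ or of $B$. A word in letters is \textbf{reduced} if its letters alternate between $A$ and $B$. We identify each element of $G$ with the unique reduced word representing it. Let $\Sigma$ be the finite set of letters that are products of at most two elements of $S_A$ or of at most two elements of $S_B$.

\begin{lemma}\label{l:whitehead}
A reduced word $g$ of even length which contains every letter of $\Sigma$ is not separable.
\end{lemma}

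\begin{proof}
Suppose that $G=H\ast K$ with $g\in H$ and $K\neq\{e\}$. Colour an element of $G$ red if its normal form in $H\ast K$ starts with a non-trivial element of $K$, and blue otherwise. Right multiplication by an element of $H$ preserves all colours. Right multiplication by $k\in K$ can change only the colours of $e$ and $k^{-1}$. So right multiplication by any fixed element of $G$ changes only finitely many colours. Consequently, in the Cayley graph of $G$ with respect to $S_A\cup S_B$, only finitely many edges join vertices of different colours.

From now on all words refer to $A\ast B$. For a non-empty reduced word $u$, let the \emph{cone} $C(u)$ be the set of reduced words beginning with $u$. A cone is infinite and spans a connected subgraph of the Cayley graph, and each element of $G$ lies in finitely many cones. Hence
\begin{equation}\label{e:cones}
\text{all but finitely many cones are monochromatic.}\tag{$*$}
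\end{equation}
Call an infinite set \emph{pure} if all but finitely many of its elements have the same colour, which we then call the colour of the set.

\emph{Claim.} Let $u$ be a reduced word, possibly empty, and let $E\in\{A,B\}$ be a factor such that $u$ does not end with a letter of $E$. If the cones $C(ua)$, $a\in E-\{e\}$, are all pure, then so is their union.

To prove the claim, take $a,a'\in E-\{e\}$ with $s=a^{-1}a'\in\Sigma$. Write $g$ as a concatenation $g_1sg_2$ and put $x=uag_1^{-1}$. For $n\geqslant1$ we have
$$
xg^{n}=u\,a'\,g_2\,g^{n-1}\in C(ua'),\qquad xg^{-n}=u\,a\,g_1^{-1}g^{-n}\in C(ua).
$$
These words are reduced as written, because $g$ has even length and $a$, $a'$, $s$ lie in the same factor. Since $g\in H$, all these elements have the colour of $x$. So $C(ua)$ and $C(ua')$ have the same colour. Any two letters of $E$ are joined by a chain of such pairs $a,a'$: take an embedded path between them in the Cayley graph of $E$, and skip the vertex $e$ if it occurs. Thus all the cones $C(ua)$ have the same colour. By \eqref{e:cones} all but finitely many of them are monochromatic, so their union is pure. This proves the claim.

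Suppose some cone is not pure. By \eqref{e:cones} there is such a cone $C(u)$ with $u$ of maximal length. But $C(u)$ is the union of $\{u\}$ and the pure cones $C(ua)$, which contradicts the claim. So all cones are pure.

Now apply the claim to the empty word. The set of words beginning in $A$ is pure, and so is the set of words beginning in $B$. One of these sets contains the blue elements $g^n$, $n\geqslant 1$, and the other contains the blue elements $g^{-n}$, $n\geqslant 1$. Hence $G$ has only finitely many red elements. This is impossible, since $kg^n$ is red for every $k\in K-\{e\}$ and every $n$.
\end{proof}

\begin{lemma}\label{l:counting}
Assume that $A$ has at least three elements. Then there exist $w\in G$ and a quasimorphism $q$ on $G$ such that $q$ is bounded on the set of separable elements and $q(w^n)\geqslant n$ for all $n\geqslant1$.
\end{lemma}

\begin{proof}
Choose a reduced word $w=a_1b_1\cdots a_rb_r$, with $a_i\in A$ and $b_i\in B$, which contains every letter of $\Sigma$ and has one of the following properties:
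\begin{enumerate}
\item[a)] some letter $a\in A$ occurs in $w$ more often than $a^{-1}$;
\item[b)] three distinct involutions of $A$ each occur in $w$ an odd number of times.
\end{enumerate}
This is possible because $A$ contains either an element $a\neq a^{-1}$ or three distinct involutions, and we are free to append further pairs of letters to $w$.

The word $w^{-1}$ is not a subword of any $w^n$, $n\geqslant1$. Otherwise $(a_r^{-1},\ldots,a_1^{-1})$ would be a cyclic shift of $(a_1,\ldots,a_r)$, so for some $j$ we would have $a_{j-i}=a_i^{-1}$ for all $i\in\Z/r\Z$. The reflection $i\mapsto j-i$ would then match the occurrences of each letter with those of its inverse, which excludes a). An involution occurring an odd number of times would have to occupy a fixed point of the reflection. There are at most two fixed points, which excludes b).

Let $q(x)$ be the number of occurrences of $w$ in the reduced word $x$ minus the number of occurrences of $w^{-1}$, overlaps being allowed. Then $q(x^{-1})=-q(x)$, and $q(w^n)\geqslant n$ by the previous paragraph.

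If a reduced word $x$ is a concatenation $x_1cx_2$, where $c$ is a letter or is empty, then at most $2r$ subwords of length $2r$ lie in neither $x_1$ nor $x_2$. So $|q(x)-q(x_1)-q(x_2)|\leqslant 2r$. For any $x,y\in G$ we can write the reduced words as concatenations
$$
x=x'c_1z,\qquad y=z^{-1}c_2y',\qquad xy=x'c_3y',
$$
where each $c_i$ is a letter or is empty. Three applications of the last inequality show that $q$ is a quasimorphism with $D=6r$.

Finally, let $x$ be separable. Write $x=ygy^{-1}$, where $g$ has even length or is a single letter. Both $g$ and $g^{-1}$ are separable, so by Lemma~\ref{l:whitehead} neither contains $w$. Hence $q(g)=0$ and
$$
|q(x)|\leqslant|q(y)+q(g)+q(y^{-1})|+2D=2D.\qedhere
$$
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We now prove the general form of Theorem~\ref{t:main}.

\begin{theorem}[Marcinkowski \cite{mar}]\label{t:main2}
Let $W$ be a graph product of finitely generated abelian groups over a finite graph. If $W\cong\Z^n\times D_\infty^m\times F$ with $n\neq1$ and $F$ finite, then the $\Aut$-invariant word norm on $W$ is bounded. In every other case $W$ contains an $\Aut$-undistorted element, and in particular the norm is unbounded.
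\end{theorem}

We first dispose of the direct products. For $n\neq 1$ the computation is the one in \cite{mar}.

\begin{lemma}\label{l:product}
Let $G=\Z^n\times D_\infty^m\times F$, where $n,m\geqslant0$ and $F$ is finite. If $n\neq1$, then the $\Aut$-invariant word norm on $G$ is bounded. If $n=1$, then $G$ contains an $\Aut$-undistorted element.
\end{lemma}

\begin{proof}
Let $S$ consist of $F$ together with the standard generators of the other factors and their inverses. Automorphisms of a direct factor extend to $G$. For $n\geqslant2$ we have
$$
(k_1,\ldots,k_n)=(1,k_2-1,0,\ldots,0)+(k_1-1,1,k_3,\ldots,k_n).
$$
Each summand has a coordinate equal to $1$, so it belongs to a basis of $\Z^n$ and hence to $\bar S$. In $D_\infty$ a reduced word of odd length is conjugate to a standard generator, so every element is a product of at most two such conjugates. For $n\neq1$ the norm is therefore at most $2m+3$.

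For $n=1$ consider the projection $\pi\colon G\to\Z$. Its kernel is the subgroup generated by all elements of finite order, so $\pi\psi=\pm\pi$ for every $\psi\in\Aut(G)$. Thus $\pi$ is bounded on $\bar S$, and Lemma~\ref{l:estimate} applies to any $x$ with $\pi(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
By Lemma~\ref{l:product}, it suffices to show that $W$ either contains an $\Aut$-undistorted element or has the form $\Z^n\times D_\infty^m\times F$ with $n\geqslant 0$ and $F$ finite. We keep the notation of Section~\ref{s:graph} and choose a finite symmetric generating set $S\subseteq\bigcup_{v}G_v$.

Suppose first that some disconnected set $X\subseteq V$ has at least three vertices, or contains a vertex whose group has at least three elements. Enlarge $X$ to a maximal disconnected set. Dividing its components into two non-empty families, we can write $Q_X=A\ast B$, where $A$ has at least three elements and $B$ is non-trivial. Let $w$ and $q$ be given by Lemma~\ref{l:counting}. By Proposition~\ref{p:quotient} the set $p_X(\bar S)$ consists of separable elements, so the quasimorphism $q\circ p_X$ is bounded on $\bar S$. By Lemma~\ref{l:estimate} every $x\in W$ with $p_X(x)=w$ is $\Aut$-undistorted.

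In the remaining case every disconnected set consists of two vertices, both with group $C_2$. No vertex is non-adjacent to two others, since the three would form a disconnected set. So the pairs of non-adjacent vertices are pairwise disjoint. Each such pair gives a direct factor $C_2\ast C_2=D_\infty$ of $W$, and each of the other vertices gives a finitely generated abelian direct factor. Hence $W\cong\Z^n\times D_\infty^m\times F$ with $F$ finite.
\end{proof}

Theorem~\ref{t:main} follows. Indeed, in the last case of the proof a right angled Artin group is $\Z^n$ and a right angled Coxeter group is $D_\infty^m\times C_2^k$.

\section{Problems}

The quasimorphism $q\circ p_X$ is bounded on $\bar S$, which is all the theorem requires, but we do not claim that it is $\Aut$-invariant. Invariant ones exist by \cite{fw}, and explicit ones are known in many cases \cite{bm,kar}.

\begin{problem}
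Find an elementary construction of a non-zero $\Aut$-invariant homogeneous quasimorphism that works for every $W$ which is not virtually abelian.
\end{problem}

\begin{thebibliography}{99}

\bibitem{bst} V. Bardakov, V. Shpilrain and V. Tolstykh, \emph{On the palindromic and primitive widths of a free group}, J. Algebra 285 (2005), 574--585.

\bibitem{bfe} M. Bestvina and M. Feighn, \emph{Notes on Sela's work: Limit groups and Makanin--Razborov diagrams}, arXiv:0809.0467.

\bibitem{bf} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem{bm} M. Brandenbursky and M. Marcinkowski, \emph{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface groups}, Comment. Math. Helv. 94 (2019), 661--687.

\bibitem{brooks} R. Brooks, \emph{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 53--63.

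\bibitem{cm} C. H. Cashen and N. Macura, \emph{Line patterns in free groups}, arXiv:1006.2123.

\bibitem{cdgpw} S. Chu, G. Domat, C. Gao, A. Prasanna and A. Wright, \emph{The infinite dimensional geometry of conjugation invariant generating sets}, arXiv:2506.18618.

\bibitem{cg} L. J. Corredor and M. A. Gutierrez, \emph{A generating set for the automorphism group of a graph product of abelian groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem{fw} F. Fournier-Facio and R. D. Wade, \emph{Aut-invariant quasimorphisms on groups}, Trans. Amer. Math. Soc. 376 (2023), 7307--7327.

\bibitem{gen} A. Genevois, \emph{Automorphisms of graph products of groups and acylindrical hyperbolicity}, Mem. Amer. Math. Soc. (2024).

\bibitem{gh} V. Guirardel and C. Horbez, \emph{Algebraic laminations for free products and arational trees}, arXiv:1709.05664.

\bibitem{kar} B. Karlhofer, \emph{Aut-invariant quasimorphisms on graph products of abelian groups}, arXiv:2107.12171.

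\bibitem{mar} M. Marcinkowski, \emph{Aut-invariant word norm on right-angled Artin and right-angled Coxeter groups}, Michigan Math. J. 69 (2020), 285--295; arXiv:1803.00294.

\bibitem{ps} S. Papadima and A. I. Suciu, \emph{Algebraic invariants for right-angled Artin groups}, Math. Ann. 334 (2006), 533--555.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{wh} J. H. C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. (2) 41 (1936), 48--56.

\end{thebibliography}

\end{document}
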